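# Optimal Interchain Coupling in Quasi-One-Dimensional Heisenberg Ferrimagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum spin reduction $\tau$ of coupled alternating-spin-$(S,s)$ Heisenberg chains is studied rigorously as a function of the interchain coupling. Spin-wave and numerical work on two-leg ladders indicates that $\tau$ is smallest at an intermediate coupling. We prove this for the exact ground state, for all $S>s$ and every even number of legs, by deriving exact slopes at both ends of the coupling range. For $S-s\ge1$, which includes the MnCu compounds, the gain and the window containing the optimum are uniform in the size, from the ladder to the plane. We then bound the relative error of the spin-wave value of $\tau$ and locate the optimum for large spins. For fixed $s$ and large $S$, the exact $\tau$ is strictly convex in a normalized coupling, so that the optimum is unique.

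## I. Introduction

Bimetallic chains such as MnCu(pbaOH)(H$_2$O)$_3$, in which spins $S=\frac52$ and $s=\frac12$ alternate, are building blocks of molecule-based magnets [1]. Each chain carries a net moment although all its bonds are antiferromagnetic. These moments add up when the large spins of one chain face the small spins of the next. Quantum fluctuations shorten every ordered moment by a common amount $\tau$, and one would like to know which ratio $r$ of interchain to intrachain exchange makes $\tau$ smallest.

Single chains are well described by numerical and spin-wave methods [2,3]. Nakanishi, Yamamoto and Sakai [4] treated coupled chains and found a minimum of $\tau$ at some $r_{\rm c}>0$ on the two-leg ladder. Their evidence was the spin-wave formula and Monte Carlo data for $(S,s)=(1,\frac12)$. They also stated that $r_{\rm c}<1$ for finitely many legs and that $r_{\rm c}$ grows with $S/s$. Ivanov and Richter [5] found the same extremum by second-order spin-wave theory and Lanczos diagonalization. They noted that even the sign of the effect is delicate: for $(1,\frac12)$, the first-order $1/S$ series gives an initial slope opposite to the numerical one. On the rigorous side, the total spin [6] and the presence of ferrimagnetic order [7] are known, but we know of no theorem on the coupling dependence of $\tau$.

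In this article we establish the optimum for the quantum model itself. First, we show that $\tau$ is smooth uniformly in the size, using the Lee–Yang property of the model [8,9]. That property has recently yielded spectral gaps [10–12], but for the present model those results need a staggered field, so we give a separate argument. Second, we compute the end slopes of $\tau$ and deduce the existence of the optimum (Theorem 1). Finally, we control the spin-wave approximation (Theorem 2) and determine the position and uniqueness of the optimum for large spins (Theorem 3).

## II. Coupled Mixed-Spin Chains

Consider the periodic $l\times L$ lattice, with $l\ge2$ and $L\ge4$ both even. Sites $(m,n)$ with $m+n$ even form the sublattice $A$ and carry spin $S$. The others form $B$ and carry spin $s<S$. Each sublattice has $N=lL/2$ sites, and we write $i\in A$, $j\in B$. For $0\le p\le1$ the Hamiltonian is

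$$
H_p=\frac12\sum_{m,n}\big[(1-p)\,\boldsymbol\sigma_{m,n}\!\cdot\boldsymbol\sigma_{m,n+1}+p\,\boldsymbol\sigma_{m,n}\!\cdot\boldsymbol\sigma_{m+1,n}\big]=\sum_{i,j}J_{ij}\,\mathbf S_i\cdot\mathbf s_j .\tag{2.1}
$$

This is the pbaOH-type model of Ref. [4]. The coupling ratio is $r=p/(1-p)$ for $l\ge4$, and $r=2p/(1-p)$ for $l=2$, where each rung is counted twice. All rows and columns of $J$ sum to one.

Let $\langle\!\langle\cdot\rangle\!\rangle$ denote the average over $k\in2\pi\mathbb Z/L$ and $q\in2\pi\mathbb Z/l$, and put

$$
\gamma=(1-p)\cos k+p\cos q,\qquad \mu=\langle\!\langle\gamma^2\rangle\!\rangle=\sum_jJ_{ij}^2 .
$$

Thus $\mu=\frac12(1-p)^2+\frac12p^2$ for $l\ge4$, and $\mu=\frac12(1-p)^2+p^2$ for $l=2$.

Let $E(M)$ be the lowest energy in the sector $S^z_{\rm tot}=M$, and let $M_0=N(S-s)$. For $0<p<1$ the Lieb–Mattis theorem [6] gives the following facts.

- The lowest state of each sector is unique and obeys the Marshall sign rule.
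- For $M\ge M_0$ it has total spin $M$, and $E(M+1)>E(M)$.
- For $|M|\le M_0$ one has $E(M)=E(M_0)$.

At $p=0$ and $p=1$ the theorem applies to each chain or rung separately. Hence the lowest state $\psi_0$ of the sector $M_0$ is unique for all $p\in[0,1]$.

Put $n_i=S-S_i^z$ and $n_j=s+s_j^z$. In the sector $M_0$ we have $\mathcal N:=\sum_in_i=\sum_jn_j$. The spin reduction is

$$
\tau(p)=\langle\mathcal N\rangle/N=\langle n_i\rangle=\langle n_j\rangle ,
$$

where averages refer to $\psi_0$. With $a_i=S_i^+/\sqrt{2S}$ and $b_j=-s_j^-/\sqrt{2s}$, we have exactly

$$
H_p=-NSs+s\sum_in_i+S\sum_jn_j-\sum_{i,j}J_{ij}n_in_j-T,\qquad T=\sqrt{Ss}\sum_{i,j}J_{ij}(a_ib_j+{\rm h.c.}).\tag{2.2}
$$

Linear spin-wave theory drops the term $n_in_j$ and treats $a,b$ as bosons. It gives

$$
\tau_{\rm SW}=e'(S+s),\qquad e(\Omega)=\tfrac12\big\langle\!\big\langle\sqrt{\Omega^2-4Ss\gamma^2}-\Omega\big\rangle\!\big\rangle .\tag{2.3}
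$$

## III. Low-Energy Structure

We represent states by polynomials of degree at most $2S$ in each $x_i$ and at most $2s$ in each $y_j$, with

$$
S_i^+=\partial_i,\qquad S_i^-=x_i(2S-x_i\partial_i),\qquad S_i^z=S-x_i\partial_i,
$$
$$
s_j^+=-\partial_j,\qquad s_j^-=-y_j(2s-y_j\partial_j),\qquad s_j^z=s-y_j\partial_j .
$$

We write $z_\alpha$ for any of the variables and $S_\alpha$ for its spin. The products of the factors $\binom{2S_\alpha}{n}^{1/2}z_\alpha^n$ form an orthonormal basis. Sectors are spaces of homogeneous polynomials, and the Marshall rule says that their lowest states have positive coefficients. Moreover,

$$
K:=NSs-H_p=\sum_{i,j}J_{ij}\Big[(x_i+y_j)(s\partial_i+S\partial_j)-\tfrac12(x_i+y_j)^2\partial_i\partial_j\Big].\tag{3.1}
$$

A polynomial is *stable* if it has no zero with all variables in the open upper half-plane. By Hurwitz's theorem, nonzero limits and nonzero real specializations of stable polynomials are stable. A stable $F$ satisfies ${\rm Im}(\partial_\beta F/F)\le0$ in that domain. Consequently, if $F$ is real and stable,

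$$
\partial_\alpha\partial_\beta\log|F|\le0\quad\text{at every real point with }F\ne0 .\tag{3.2}
$$

The next lemma is a known form of the Lee–Yang theorem [8,9,12].

**Lemma 1.** *For $t\ge0$, $e^{tK}$ preserves stability, also in the presence of additional variables.*

*Proof.* Split every spin into spins $\frac12$. This polarization preserves stability by the Grace–Walsh–Szegő theorem, and it turns $K$ into a positive combination of singlet projectors $P$. By the Trotter formula it suffices to treat $e^{tP}=1+2cP$ with $c\ge0$. The symbol of this operator is

$$
(1+2cP)\big[(x+x')(y+y')\big]=(x+x')(y+y')+c(x+y)(x'+y').
$$

This quadratic form has nonnegative coefficients and eigenvalues proportional to $1+c,\,0,\,-c,\,-1$. Only one is positive, so the form is stable. An operator with a stable symbol preserves stability, with or without additional variables [13]. ∎

**Lemma 2.** *If $\Delta:=S-s-\sqrt\mu>0$, then $\psi_0$ is the unique ground state of $H_p-\frac\Delta2S^z_{\rm tot}$, and the gap above it is at least $\Delta/2$.*

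*Proof.* By continuity we may assume $0<p<1$.

*Step 1: the sector $M_0+1$.* Let $\psi_1$ be its lowest state, and put $Y=\prod_jy_j^{2s}$ and $u_j=1/y_j$. By homogeneity, the degree bounds and translation symmetry, we can normalize so that

$$
\psi_0=Y\Big[1+\sum_{i,j}A_{ij}x_iu_j+O(x^2)\Big],\qquad G:=\frac{\psi_1}{\psi_0}=\frac1N\sum_ju_j-\sum_ix_i\,u^{\mathsf T}Q_iu+O(x^2),
$$

with real symmetric matrices $Q_i$. Both states are annihilated by $S^+_{\rm tot}=\sum_i\partial_i-\sum_j\partial_j$. At $x=0$ this gives

$$
\sum_iA_{ij}=2s,\qquad \sum_iQ_i=\frac1N\,\mathbb 1 .\tag{3.3}
$$

By symmetry $\sum_jA_{ij}=2s$ as well.

The polynomial $Y+w\sum_j\partial_jY=Y(1+2sw\sum_ju_j)$ is stable in $(y,w)$. Its two terms overlap positively with $\psi_0$ and $\psi_1$. Apply $e^{tK}$, rescale $w$ and the overall factor by positive numbers, and let $t\to\infty$. It follows that $\psi_0+w\psi_1$ is stable.

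Inequality (3.2), for the variables $x_i$ and $w$ at $x=w=0$, now gives $u^{\mathsf T}Q_iu\ge0$ for all real $u$. Together with (3.3), this yields $0\le Q_i\le\mathbb 1/N$.

Let $\mathbf e=(1,\dots,1)$ and $\mathbf J_i=(J_{ij})_j$. At the point $x=0$, $y=\mathbf e$ we have

$$
G=1,\qquad \partial_i\psi_0=\partial_j\psi_0=2s\,\psi_0,\qquad \partial_jG=-1/N,\qquad \partial_i\partial_jG=2(Q_i\mathbf e)_j .
$$

Evaluate $K(G\psi_0)-GK\psi_0$ at this point using (3.1). The terms in $\partial_iG$ cancel, and we obtain

$$
E(M_0+1)-E(M_0)=S-s+\sum_i\mathbf J_i^{\mathsf T}Q_i\mathbf e .
$$

By the Cauchy–Schwarz inequality,

$$
\Big|\sum_i\mathbf J_i^{\mathsf T}Q_i\mathbf e\Big|^2\le\Big(\sum_i\mathbf J_i^{\mathsf T}Q_i\mathbf J_i\Big)\Big(\sum_i\mathbf e^{\mathsf T}Q_i\mathbf e\Big)\le\mu .
$$

Hence $E(M_0+1)-E(M_0)\ge\Delta$.

*Step 2: the other sectors.* We use the concavity argument of Ref. [12]. Apply $e^{tK}$ to $\prod_\alpha(z_\alpha+w)^{2S_\alpha}$ and set all $z_\alpha=1$. The result is a real-rooted polynomial in $w$ with positive coefficients, which are therefore log-concave. The coefficient belonging to the sector $M$ grows like $e^{t[NSs-E(M)]}$, so $E(M)$ is convex.

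Combining this with Step 1 and $E(M)\ge E(M_0)$, we find that in the field $\Delta/2$ every sector $M\ne M_0$ lies at least $\Delta/2$ above $\psi_0$.

*Step 3: the sector $M_0$.* Suppose that the gap is smaller than $\Delta/2$. Then the first excited level lies entirely in the sector $M_0$. Let $\phi_\nu$ be a real orthonormal basis of this level, and put $f_\nu=\phi_\nu/\psi_0$.

The field merely rescales the variables, so

$$
F_t=e^{t(K+\Delta S^z_{\rm tot}/2)}\prod_\alpha(z_\alpha+z'_\alpha)^{2S_\alpha}
$$

is real and stable in $(z,z')$. Its spectral expansion, with $\psi_0$ now of unit norm, reads

$$
F_t\propto\psi_0(z)\,\psi_0(1/z')\prod_\alpha z_\alpha'^{\,2S_\alpha}\Big[1+\epsilon\sum_\nu f_\nu(z)f_\nu(1/z')+o(\epsilon)\Big],
$$

where $\epsilon>0$ tends to zero as $t\to\infty$. By (3.2),

$$
\sum_\nu\frac{\partial f_\nu(z)}{\partial z_\alpha}\,\frac{\partial f_\nu(1/z')}{\partial z'_\alpha}\le0
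$$

at all generic real points. Each $f_\nu$ is homogeneous of degree zero, so the left side is odd under $z\to-z$ and must vanish. Taking $z'=1/z$ gives $\sum_\nu(\partial_\alpha f_\nu)^2=0$ for every $\alpha$. Thus $\phi_\nu\propto\psi_0$, a contradiction. ∎

**Lemma 3.** *For all $S>s$ and all $p$, $\tau\le s$.*

*Proof.* Again assume $0<p<1$. The vector $S^-_{\rm tot}\psi_0$ is the lowest state of the sector $M_0-1$, so its coefficients have a common sign. The coefficient of $x_iY$ is $2S-\sum_jA_{ij}=2(S-s)>0$. The coefficients of $s_j^-\psi_0$ are nonpositive. For normalized $\psi_0$ we therefore have

$$
2(\tau-s)=\langle[S^+_{\rm tot},s_j^-]\rangle=\langle S^-_{\rm tot}\psi_0|s_j^-\psi_0\rangle\le0 .\qquad∎
$$

The last ingredient is a standard consequence of quasi-adiabatic continuation [14].

**Lemma 4.** *Suppose that, at a given $p$ and for some $h$, $\psi_0$ is the unique ground state of $H_p-hS^z_{\rm tot}$, with gap at least $\Gamma$. Then $|\tau^{(n)}(p)|\le C_n$, where $C_n$ depends only on $n$, $s$ and an upper bound for $s(S+1)/\Gamma$.*

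*Proof.* Measure energies in units of $\Gamma$. The bond terms of $H_p$ and of $V=\partial_pH_p$ then have norm at most $s(S+1)/\Gamma$. The field only rotates individual spins and does not affect locality.

Fix a bounded function $W$, decaying faster than any power, with $\int W(t)e^{i\omega t}dt=i/\omega$ for $|\omega|\ge\frac12$. For a $p$-independent operator $O$, first-order perturbation theory and Duhamel's formula give

$$
\frac{d\langle O\rangle}{dp}=i\int W(t)\,\langle[V,O(t)]\rangle\,dt,\qquad \partial_pO(t)=i\int_0^t[V,O(t-t')](t')\,dt' .
$$

Iterate these identities starting from $O=n_j$, which has norm $2s$. Then $\tau^{(n)}$ is a finite sum of time integrals, weighted by factors of $W$, of $n$-fold nested commutators with $V$.

Let $O_R$ be the normalized partial trace of $O$ over the sites farther than $R$ from $j$, and put $\|O\|_m=\|O\|+\sup_R(1+R)^m\|O-O_R\|$. The Lieb–Robinson bound [15] and summation over shells give

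$$
\|O(t)\|_m\le C(1+|t|)^m\|O\|_m,\qquad \|[V,O]\|_m\le C\|O\|_{m+4},
$$

with $C$ independent of the lattice size and the local dimension. All nested commutators are thus polynomially bounded in the times, and the integrals converge uniformly. ∎

## IV. Optimal Interchain Coupling

At $p=0$ and $p=1$, define

$$
\rho_n=\frac1N\sum_{\nu\ne0}|\langle\nu|\mathcal N|\psi_0\rangle|^2(E_\nu-E_0)^n,
$$

where $\nu$ runs over the eigenstates of the sector $M_0$. Then $\chi_p=2\rho_{-1}$ is the longitudinal staggered susceptibility of one chain ($p=0$) or one rung ($p=1$).

**Theorem 1.** *Let $S>s$. There is $c=c(S,s)>0$ with the following properties.*

*(i) For all $l$ and $L$,*

$$
\tau'(0)=-[S+s-2\tau(0)]\,\chi_0\le-2c,\qquad \tau'(1)=[S+s-2\tau(1)]\,\chi_1\ge2c .\tag{4.1}
$$

*Hence every minimizer $p_{\rm c}$ of $\tau$ corresponds to $0<r_{\rm c}<\infty$.*

*(ii) If $S-s\ge1$, there is $p_0=p_0(S,s)>0$ such that, for all $l$ and $L$, $\tau'\le-c$ on $[0,p_0]$ and $\tau'\ge c$ on $[1-p_0,1]$. Hence*

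$$
p_0\le p_{\rm c}\le1-p_0,\qquad \tau(p_{\rm c})\le\min\{\tau(0),\tau(1)\}-cp_0 .
$$

*(iii) If $S-s=\frac12$, the statement on $[1-p_0,1]$ still holds for all $L$, with $p_0$ depending also on $l$.*

*Proof.* (i) At $p=0$, $\psi_0$ is a product over chains. With $\mathcal R$ the reduced resolvent of $H_0$ in the sector $M_0$,

$$
\tau'(0)=-\frac2N\,{\rm Re}\,\langle\mathcal R\mathcal N\psi_0|H_1\psi_0\rangle .
$$

The vector $\mathcal R\mathcal N\psi_0$ is a sum of terms in which exactly one chain is excited, with its magnetization unchanged. Every bond of $H_1$ joins two different chains, so the spin on the unexcited chain may be replaced by its mean. Up to a constant, $H_1$ therefore acts in this matrix element as

$$
(s-\tau)\sum_in_i+(S-\tau)\sum_jn_j=(S+s-2\tau)\,\mathcal N .
$$

This proves the first identity, which says that the chain mean-field picture [16] is exact to first order. Exchanging chains and rungs proves the second. By Lemma 3, both prefactors are at least $S-s$.

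It remains to bound $\chi_p$ from below. The Cauchy–Schwarz inequality gives $\rho_{-1}\ge\rho_1^2/\rho_3$. With $X=[H_p,\mathcal N]$, the sum rules are

$$
\rho_1=\frac{\langle T\rangle}{2N},\qquad \rho_3=\frac{\langle[X^\dagger,[H_p,X]]\rangle}{2N}.
$$

The double commutator consists of $O(N)$ local terms, so $\rho_3\le C(S,s)$.

Since $H_p+T\ge-NSs$, we have $\langle T\rangle\ge-NSs-E(M_0)$. Choose a perfect matching by bonds with $J_{ij}\ge\frac12$. Put each pair in the state $\cos\theta\,|0,0\rangle+\sin\theta\,|1,1\rangle$, labelled by $(n_i,n_j)$, with $0<\theta<\pi/2$. By (2.2),

$$
E(M_0)/N+Ss\le(S+s)\sin^2\theta-\sqrt{Ss}\,\sin\theta\cos\theta ,
$$

which is negative for small $\theta$. Thus $\rho_1$ is bounded below uniformly, and (4.1) follows.

(ii), (iii) By (4.1) and Lemma 4 with $n=2$, it suffices to find a uniform gap near the endpoints. For $S-s\ge1$, Lemma 2 supplies it on all of $[0,1]$ if $l\ge4$, because $\mu\le\frac12$. If $l=2$, it does so on every interval $[0,p_1]$ with $p_1<1$.

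For fixed $l$ and $p$ near $1$, we use the following stability theorem [17]. A translation-invariant sum of on-site terms with a unique gapped ground state keeps a unique ground state and a size-independent gap under a sufficiently weak, bounded, finite-range, translation-invariant perturbation.

Group two adjacent rungs into one site. For any $S>s$ and small $h>0$, $H_1-hS^z_{\rm tot}$ is of this form by the Lieb–Mattis theorem. The perturbation is $(1-p)H_0/p$. By continuity the ground state stays in the sector $M_0$, so it is $\psi_0$. ∎

For $S-s\ge1$ the proof gives a uniform gap on all of $[0,1]$. Every sequence of lattices then has a subsequence along which $\tau$ and $\tau'$ converge uniformly, and (ii) holds for every such limit.

As an example of (4.1), take the $(1,\frac12)$ two-leg ladder. A rung has $\tau=\frac13$, variance $\frac29$ of $n_i$, and excitation energy $\frac32$. Thus $\chi_1=\frac8{27}$ and $\tau=\frac13-\frac{40}{81r}+O(r^{-2})$.

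To locate the optimum, we compare $\tau$ with its spin-wave value. Put

$$
\eta=\frac{S+s}{2\sqrt{Ss}},\qquad \xi=\eta+\frac{2(S+s)}{S-s},\qquad D=(\sqrt S-\sqrt s)^2,\qquad \delta=\frac\xi D .
$$

**Theorem 2.** *If $\delta\le10^{-2}$, then for all $l$, $L$ and $p$,*

$$
1-3\sqrt\delta\le\tau/\tau_{\rm SW}\le1+4\sqrt\delta .
$$

The proof is in Appendix A. When $S/s$ stays away from $1$, we have $\delta=O((Ss)^{-1/2})$. The relative error thus vanishes as $S\to\infty$, even for $s=\frac12$.

**Theorem 3.** *(i) Fix $l$ and $g>1$, and let $L\to\infty$ and $s\to\infty$ in any manner, with $S/s\to g$. Then all minimizers $r_{\rm c}$ converge to a single number $r_*(g,l)\in(0,1)$. For $l=2$ this number increases strictly with $g$. If also $l\to\infty$, the minimizers converge to $1$.*

*(ii) For every $s$ there is $S_0(s)$ such that, for $S\ge S_0(s)$ and all $l$ and $L$, the exact $\tau$ is strictly convex in $p$ on $[0,1]$. The optimum is then unique, and $r_{\rm c}\to1$ as $S\to\infty$, uniformly in the size.*

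*Proof.* (i) By Theorem 2, $\tau$ converges uniformly in $p$ to the function (2.3) of the infinite system. Appendix B shows that this function has a unique minimizer with the stated properties. Uniform convergence then forces the minimizers to converge to it.

(ii) Put $f=(S/s)\tau-\mu$. From (2.3), $(S/s)\tau_{\rm SW}=\mu+O(1/S)$, so Theorem 2 gives $\|f\|_\infty=O(S^{-1/4})$.

For $S\ge2s+2$, Lemma 2 provides the gap $\Gamma=S/4$, and $s(S+1)/\Gamma\le8s$. The constants in Lemma 4 are therefore independent of $S$, and $\|f^{(12)}\|_\infty=O(S)$. The Landau–Kolmogorov inequality on $[0,1]$ yields

$$
\|f''\|_\infty\le C\Big(\|f\|_\infty+\|f\|_\infty^{5/6}\|f^{(12)}\|_\infty^{1/6}\Big)=O(S^{-1/24}).
$$

Since $\mu''\ge2$, we obtain $\tau''>0$ for large $S$. The minimizer tends to that of $\mu$, which corresponds to $r=1$ for every $l$. All these estimates are uniform in $l$ and $L$. ∎

## V. Summary and Discussion

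The intermediate optimum reported in Refs. [4,5] is a property of the exact ground state. It arises because weakly coupled ferrimagnetic units act on each other, to first order, as a staggered field that lengthens the ordered moments. This applies both to chains at small $r$ and to rungs at large $r$, so neither limit can be optimal. For $S-s\ge1$ the effect survives the thermodynamic limit at every width, including the plane. The inequality $r_{\rm c}<1$ holds in the large-spin limit at fixed $S/s$, as does the growth of $r_{\rm c}$ with $S/s$ on the two-leg ladder.

Two questions remain open. For $S-s=\frac12$, including $(1,\frac12)$, we have proved an interior optimum on every finite lattice and a size-independent bound on the initial slope. We have not proved that $r_{\rm c}$ stays away from zero as $L\to\infty$, because Lemma 2 gives no gap there. In addition, uniqueness of the optimum is established only for large $S$, and our constants are not sharp enough to give $r_{\rm c}$ for a particular compound.

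## Appendix A: Spin-Wave Bounds on the Spin Reduction

Write $\Omega=S+s$, $\vartheta=\tau_{\rm SW}$ and $\varepsilon_0=E(M_0)/N+Ss$.

**Lower bound.** The spin algebra gives

$$
n_i^2=n_i+2S(n_i-a_i^\dagger a_i),\qquad a_i^\dagger a_i\le n_i,\qquad [a_i,a_i^\dagger]=1-n_i/S ,
$$

and the same relations for $b_j$ with $s$ in place of $S$. Let $\mathcal D=\sum_ia_i^\dagger a_i+\sum_jb_j^\dagger b_j$, so that $\mathcal D\le2\mathcal N$ in the sector $M_0$. Using $2n_in_j\le\sqrt{s/S}\,n_i^2+\sqrt{S/s}\,n_j^2$, we find in that sector

$$
\sum_{i,j}J_{ij}n_in_j\le\eta\,\mathcal N+\sqrt{Ss}\,(2\mathcal N-\mathcal D).
$$

Let $h$ be any real number with $\Omega':=\Omega+h-\eta>2\sqrt{Ss}$. Then (2.2) gives

$$
H_p+NSs+h\mathcal N\ge\tfrac12\Omega'\mathcal D-T .
$$

Take Fourier components over the $N$ wave vectors of the reduced zone, with opposite signs on $A$ and $B$, so that $T=\sqrt{Ss}\sum_{\mathbf k}\gamma\,(a_{\mathbf k}b_{\mathbf k}+{\rm h.c.})$. For each $\mathbf k$, put $\omega=\frac12\sqrt{\Omega'^2-4Ss\gamma^2}$ and choose real $u,v$ with

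$$
u^2-v^2=1,\qquad 2\omega(u^2+v^2)=\Omega',\qquad 2\omega uv=\sqrt{Ss}\,\gamma .
$$

With $\alpha=ua_{\mathbf k}-vb_{\mathbf k}^\dagger$ and $\beta=ub_{\mathbf k}-va_{\mathbf k}^\dagger$, the contribution of $\mathbf k$ to $\frac12\Omega'\mathcal D-T$ equals

$$
\omega(\alpha^\dagger\alpha+\beta^\dagger\beta)-\omega v^2\big([a_{\mathbf k},a_{\mathbf k}^\dagger]+[b_{\mathbf k},b_{\mathbf k}^\dagger]\big).
$$

Both commutators are at most $1$, so this is at least $-2\omega v^2=\omega-\Omega'/2$. Averaging in $\psi_0$, we get

$$
\varepsilon_0+h\tau\ge e(\Omega+h-\eta).\tag{A1}
$$

**Upper bound.** Let $\hat a,\hat b$ be true bosons, and let $\hat T$ be $T$ written in terms of them. The Gaussian ground state of $s\sum_i\hat n_i+S\sum_j\hat n_j-\hat T$ has energy $Ne(\Omega)$ and occupation $\vartheta$ per site. In this state,

$$
\frac{\langle\hat T\rangle}N=\Big\langle\!\!\Big\langle\frac{2Ss\gamma^2}{\sqrt{\Omega^2-4Ss\gamma^2}}\Big\rangle\!\!\Big\rangle\le\frac{2Ss}{S-s}.
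$$

The state is proportional to $\exp(\sum t_{ij}\hat a_i^\dagger\hat b_j^\dagger)|0\rangle$. The Fourier transform of $t$ is $(\Omega-\sqrt{\Omega^2-4Ss\gamma^2})/(2\sqrt{Ss}\,\gamma)$, a power series in $\gamma$ with nonnegative coefficients. Hence all amplitudes in the number basis are nonnegative.

On each site apply the isometry $|n\rangle\mapsto|\min(n,2S_\alpha)\rangle\otimes|(n-2S_\alpha)_+\rangle$ and trace out the second factor. This produces a trial state for the spins. In expectation values, $n_\alpha$ becomes $\min(\hat n_\alpha,2S_\alpha)\le\hat n_\alpha$, while $a_i$ becomes $(1-\hat n_i/2S)_+^{1/2}\,\hat a_i$, and similarly for $b_j$.

Use $(1-x)_+^{1/2}(1-y)_+^{1/2}\ge1-x-y$ for $x,y\ge0$, the positivity of the amplitudes, and Wick's theorem. They give

$$
\langle a_ib_j\rangle\ge\Big\langle\Big(1-\frac{\hat n_i}{2S}-\frac{\hat n_j}{2s}\Big)\hat a_i\hat b_j\Big\rangle=\Big(1-\frac\vartheta S-\frac\vartheta s\Big)\langle\hat a_i\hat b_j\rangle .
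$$

Now drop the nonpositive term $-\sum J_{ij}n_in_j$ in (2.2). Since $E(M_0)$ is the lowest energy over all sectors,

$$
\varepsilon_0\le e(\Omega)+\frac{2(S+s)}{S-s}\,\vartheta=e(\Omega)+(\xi-\eta)\vartheta .\tag{A2}
$$

**Combination.** The function $e'$ decreases, while $(\Omega-2\sqrt{Ss})^2e'(\Omega)$ increases. To see the latter, take $0<x\le2\sqrt{Ss}$ and put $R=\sqrt{\Omega^2-x^2}$. The function $\varphi=\Omega/R-1$ satisfies

$$
-\varphi'/\varphi=(\Omega+R)/R^2\le2/(\Omega-x)\le2/(\Omega-2\sqrt{Ss}).
$$

Set $h=D\sqrt\delta$, so that $\xi/h=\sqrt\delta$ and $h\ge\eta$. Subtracting (A2) from (A1) gives

$$
\frac\tau\vartheta\ge\Big(1-\frac\eta h\Big)(1+\sqrt\delta)^{-2}-\frac{\xi-\eta}h\ge1-3\sqrt\delta .
$$

Next use (A1) with $-h$, which is allowed because $h+\eta\le D(\sqrt\delta+\delta)<D$. This gives

$$
\frac\tau\vartheta\le\Big(1+\frac\eta h\Big)(1-\sqrt\delta-\delta)^{-2}+\frac{\xi-\eta}h\le\frac{1+\sqrt\delta}{(1-1.1\sqrt\delta)^2}\le1+4\sqrt\delta .
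$$

The last inequality holds at $\sqrt\delta=0$ and at $\sqrt\delta=0.1$, and hence in between by convexity. This proves Theorem 2. ∎

## Appendix B: Minimum of the Spin-Wave Reduction

Take $L=\infty$ and $\kappa=4g/(1+g)^2$. Then

$$
\tau_{\rm SW}=\langle\!\langle F_\kappa(\gamma)\rangle\!\rangle,\qquad F_\kappa(x)=\tfrac12\big[(1-\kappa x^2)^{-1/2}-1\big].
$$

The function $F_\kappa$ is a series in $x^2$ with positive coefficients. Since $\gamma$ is affine in $p$, $\tau_{\rm SW}$ is strictly convex in $p$. Its slope at $p=0$ is $-\langle\!\langle F_\kappa'(\cos k)\cos k\rangle\!\rangle<0$. The minimizer is therefore unique and positive. For $l=\infty$, the symmetry $p\leftrightarrow1-p$ places it at $r=1$.

To prove $r_*<1$ for finite $l$, we show that every moment $\langle\!\langle\gamma^{2n}\rangle\!\rangle$ has nonnegative slope at $r=1$, and that some have positive slope.

**The case $l\ge4$.** Put $X_m=\langle\!\langle\cos^{2m}k\rangle\!\rangle$ and $\langle\!\langle\cos^{2m}q\rangle\!\rangle=X_mZ_m$, where

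$$
Z_m=\sum_{w\in\mathbb Z}\binom{2m}{m+wl/2}\Big/\binom{2m}m .
$$

Each term is nondecreasing in $m$, and $Z_m$ is not constant. At $p=\frac12$,

$$
\partial_p\langle\!\langle\gamma^{2n}\rangle\!\rangle=4^{1-n}\sum_{m<n/2}\binom{2n}{2m}(n-2m)X_mX_{n-m}(Z_{n-m}-Z_m)\ge0 ,
$$

with strict inequality for $n\ge l/2$.

**The case $l=2$.** The values $q=0$ and $q=\pi$ contribute equally, so we may take $\gamma=(1-p)\cos k+p$. Then $\partial_p\gamma=(1-\gamma)/(1-p)$.

At $r=1$, that is, at $p=\frac13$, the average $P_m$ of $\gamma^m$ is the return probability of the walk with equally likely steps $-1,0,1$. Its distribution is symmetric and unimodal, so $P_{m+1}\le P_m$. The slope of the $2n$th moment is $3n(P_{2n-1}-P_{2n})\ge0$, and $P_3=\frac7{27}>P_4=\frac{19}{81}$.

**Monotonicity in $g$ for $l=2$.** Let $0<p<\frac13$ and $b=1-2p$. The density of $\gamma$ is $[\pi^2(1-x)(x+b)]^{-1/2}$ on $(-b,1)$. Since $F_\kappa'$ is odd,

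$$
\pi(1-p)\,\partial_p\tau_{\rm SW}=\int_0^1F_\kappa'(x)\,\zeta(x)\,dx,\qquad \zeta(x)=\sqrt{\frac{1-x}{b+x}}-\mathbf 1_{x<b}\sqrt{\frac{1+x}{b-x}} .
$$

The function $\zeta$ is negative on $(0,b)$ and positive on $(b,1)$. For $\kappa_2>\kappa_1$, the ratio $\Lambda=F'_{\kappa_2}/F'_{\kappa_1}$ increases strictly on $(0,1)$. At the minimizer for $\kappa_1$ we therefore have

$$
\int_0^1F'_{\kappa_2}\zeta\,dx=\int_0^1[\Lambda(x)-\Lambda(b)]\,F'_{\kappa_1}\zeta\,dx>0 .
$$

The minimizer thus decreases strictly with $\kappa$, and so increases strictly with $g$. ∎
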